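\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Maximal space regularity for evolution operators of H\"ormander type
with coefficients measurable in time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

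\begin{abstract}
We study $\cL=\sum a_{ij}X_iX_j+X_0-\partial_t$, where the $X_i$ are arbitrary
smooth vector fields satisfying the parabolic H\"ormander condition and the
uniformly positive matrix $(a_{ij})$ is only measurable in time. If the matrix
is smooth in space, distributional solutions gain two full derivatives along
the vector fields, both in $L^{p_1}_tL^{p_2}_x$, $1<p_1,p_2<\infty$, and in
H\"older spaces. For time independent fields without drift this holds at every
order, and on Carnot groups it removes the loss of derivatives in a theorem of
Bramanti. In general it holds at order zero and at all orders satisfying a
divisibility condition, which is necessary for Kolmogorov's operator. The
estimates of order zero extend to coefficients which are VMO, or H\"older
continuous, in the space variables alone.
\end{abstract}

Let $X_1,\dots,X_q$ generate a Carnot group $\mathbb{G}$ of step $s\ge2$, and
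let $\cL=\sum a_{ij}(t)X_iX_j-\partial_t$, with a symmetric, bounded,
measurable, uniformly positive matrix. Bramanti \cite[Thm.~2.14]{B} proved that
a weak solution of $\cL u=F$ with $u(0,\cdot)=0$ satisfies
\begin{equation}\label{old}
\|\zeta u\|_{L^2((0,T),W^{k,2}_{X^R})}\le
C\big\{\|\zeta_1F\|_{L^2((0,T),W^{k+s-1,2}_{X^R})}+\|\zeta_1u\|_{L^2}\big\},
\end{equation}
provided $F$ has $k+s^2-1$ derivatives. Here $\zeta,\zeta_1$ are nested cutoff
functions and derivatives are taken along the right invariant generators
$X_i^R$. Thus $s-1$ derivatives are lost, whereas for constant $a_{ij}$ one
gains two derivatives along the $X_i$ \cite{F,RS}. We show that measurability
in time costs no derivative, and that no group structure is needed. We consider
\begin{equation}\label{op}
\cL=\sum_{i,j=1}^q a_{ij}(t,x)X_iX_j-Y,\qquad Y=\partial_t-X_0,
\end{equation}
where $Y,X_1,\dots,X_q$ satisfy H\"ormander's condition in space-time, and the
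real matrix $a=(a_{ij})$, not necessarily symmetric, satisfies for some
$\nu\in(0,1]$
\begin{equation}\label{ell}
\sum a_{ij}\xi_i\xi_j\ge\nu|\xi|^2\quad(\xi\in\R^q),\qquad |a_{ij}|\le\nu^{-1}.
\end{equation}
Roughly speaking, if $a$ is measurable in $t$ and smooth in $x$, and $\cL u$ has
$k$ intrinsic space derivatives in $L^{p_1}_tL^{p_2}_x$ or in a H\"older space,
then $u$ has $k+2$ of them. Theorem \ref{main} is the precise statement. For the
operators of \cite{B} every $k$ is allowed, and we also find that the index
$k+s-1$ in \eqref{old} can be replaced by an integer $h\ge0$ if and only if
$h\ge k-2/s$ (Corollary \ref{carnot}). When brackets with $Y$ occur, $k$ is
subject to a divisibility condition. It is always met by $k=0$, and it cannot be
dropped (Example \ref{kolm}). For $k=0$ we also prove a priori Sobolev estimates
when $a$ is VMO in $x$, and Schauder regularity when $a$ is H\"older continuous
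in $x$ (Theorems \ref{vmo} and \ref{schauder}). Coefficients of this kind are
the ones proposed for further study in \cite{B}. All these results are local in
space.

Besides \cite{B}, the closest work is that of Krylov \cite{K1}. He proves
smoothness in $x$ of the solutions when the vector fields themselves are only
measurable in $t$, under a bracket condition which does not involve the drift.
In that generality a gain of two derivatives along the fields is false
(Example \ref{jump}).

Our technique is different from that of \cite{B}, which rests on the commutation
of left and right invariant operators. We begin with a crude estimate, obtained
by Kohn's method \cite{Ko} as in \cite{K1}, with the drift now included in the
brackets. Since this estimate requires no continuity in time, it holds uniformly
in the rescaled coordinates of Nagel, Stein and Wainger \cite{NSW}, one of which
turns out to be the time. We combine the rescaled estimates by means of a
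Littlewood--Paley decomposition acting on each time slice separately, so that
the coefficients are never differentiated in $t$. Rescaling a subelliptic
estimate, and building such decompositions from exponential maps, are known
devices for smooth operators; see \cite{JS,St2}. The passage to rough
coefficients follows Krylov's sharp function method \cite{K2}, used on Carnot
groups in \cite{BT}, and Campanato's method.

Let us place the results in the literature. For general H\"ormander vector fields
with drift, Bramanti and Zhu \cite{BZ} proved $L^p$ and Schauder estimates when
the coefficients are VMO or H\"older continuous in \emph{all} the variables.
Sharp estimates with leading coefficients measurable in time are known for
uniformly parabolic operators (see \cite{K2,DK}) and for
Kolmogorov--Fokker--Planck operators \cite{DY1,DY2,BB1,BB2}, where they are even
global. In those cases $X_1,\dots,X_q$ commute, and the model operator has an
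explicit Gaussian fundamental solution. On Carnot groups, Schauder estimates with
data and lower order terms rough in time are known when $a$ is the identity; see
the account in \cite{JWY}. We know of no earlier sharp estimate for a matrix
measurable in time and noncommuting $X_i$.

\section{Preliminaries about H\"ormander vector fields}

Let $\Omega_0\subset\R^N$ be a domain, and let $X_0,\dots,X_q$ be real smooth
vector fields on $\R\times\Omega_0$ with no $\partial_t$ component. They may
depend on $t$. Give weight $1$ to $X_1,\dots,X_q$ and weight $2$ to $Y$. Let
$Z_1,\dots,Z_n$, with weights $d_1,\dots,d_n$, be the list of the commutators
\[
[W_1,[W_2,\dots[W_m,X_j]\dots]],\qquad m\ge0,\ j\ge1,\quad
W_i\in\{Y,X_1,\dots,X_q\},
\]
of total weight at most $s$. They have no $\partial_t$ component. We assume:
\begin{center}
(H)\quad $Z_1,\dots,Z_n$ span $\R^N$ at every point.
\end{center}
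By Jacobi's identity and (H) we have, with smooth coefficients,
\begin{equation}\label{struct}
[Z_l,Z_h]=\sum_{d_i\le d_l+d_h}c^i_{lh}Z_i,\qquad
[Y,Z_h]=\sum_{d_i\le d_h+2}c^i_{h}Z_i .
\end{equation}
Put $Z_I=Z_{i_1}\cdots Z_{i_m}$, $|I|=d_{i_1}+\dots+d_{i_m}$,
$Z_l^r=r^{d_l}Z_l$ and $Y^r=r^2Y$. Multiindices for ordinary derivatives are
written with Greek letters.

The control distance $d(z,w)$ is the infimum of the $r$ such that $z$ and $w$ are
joined, in unit parameter time, by a curve with velocity
$c_0Y^r+\sum c_lZ_l^r$, where $c_0^2+\dots+c_n^2\le1$. Its balls are denoted by
$B(z,r)$. The times of $z$ and $w$ differ by at most $d(z,w)^2$.

Throughout, $\p=(p_1,p_2)\in(1,\infty)^2$, $L^{\p}=L^{p_1}_tL^{p_2}_x$ and
$0<\alpha<1$. The norm of $C^\alpha$ is
$\sup|f|+\sup|f(z)-f(w)|/d(z,w)^\alpha$. The norm of $C^\alpha_x$ is defined in
the same way, using only pairs $z,w$ with equal times and taking the essential
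supremum in time. We set
\[
\|f\|_{W^{k,\p}_Z}=\sum_{|I|\le k}\|Z_If\|_{L^{\p}},
\]
and define $C^{k,\alpha}_Z$ and $C^{k,\alpha}_{Z,x}$ likewise from $C^\alpha$ and
$C^\alpha_x$. These norms involve space derivatives only. Finally, $\cF$ is the
class of measurable functions which are smooth in $x$, with each
$\partial_x^\beta f$ bounded.

\begin{definition}
An integer $k\ge0$ is \emph{admissible} if it is a multiple of $d_l$ whenever the
commutator $Z_l$ involves $Y$ and does not vanish identically.
\end{definition}

Thus $0$ is always admissible. If $X_0=0$ and the $X_j$ do not depend on $t$, then
every $k$ is admissible, and $W^{k,\p}_Z=L^{p_1}_tW^{k,p_2}_X$, where
$W^{k,p_2}_X$ is the usual Sobolev space of the system $X_1,\dots,X_q$.

It is convenient to transfer the vector fields to the torus
$M=\mathbb{T}\times\mathbb{T}^N$. Given $z_0$, take small cubes
$U_0\Subset U_1\Subset U_2$ centered at $z_0$, regarded as subsets of $M$.
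Multiply $X_0,\dots,X_q$ by a cutoff $\chi\in C_0^\infty(U_2)$, $0\le\chi\le1$,
equal to $1$ on $U_1$. Add to $X_1,\dots,X_q$ the fields
$\psi\partial_{x_1},\dots,\psi\partial_{x_N}$, where $\psi\in C^\infty(M)$
vanishes on $U_0$ and has no zero outside $U_1$. The new system satisfies (H) on
$M$, and the new commutators vanish on $U_0$. The two distances agree for nearby
points of a compact subset of $U_0$. We keep the same notation, and work on $M$
for the rest of this section.

\begin{theorem}[\cite{NSW}; in this form {\cite[Thm.~1.1 and \S4]{St1}}]\label{nsw}
For some $Q$, $|B(z,\kappa r)|\le C\kappa^Q|B(z,r)|$ for all $\kappa\ge1$.
Moreover, there are $r_0,\eta,\xi>0$ such that the following holds uniformly in
$z\in M$ and $0<r\le r_0$. Choose $V_0,\dots,V_N$ among $Y^r,Z_1^r,\dots,Z_n^r$
with maximal absolute determinant at $z$. Then $\Phi(y)=\exp(\sum y_iV_i)z$ is a
diffeomorphism of $\{|y|<\eta\}$ onto a set lying between $B(z,\xi r)$ and
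$B(z,r)$, and $|\det d\Phi|\approx|B(z,r)|$. The pullbacks of $Y^r$ and $Z_l^r$
are bounded in every $C^m$, and the determinant of the pullbacks of
$V_0,\dots,V_N$ is bounded away from zero.
\end{theorem}

Only $Y^r$ has a time component, so it is one of the $V_i$, say $V_0$. Hence
\begin{equation}\label{time}
t(\Phi(y))=t(z)+r^2y_0 .
\end{equation}
Let $(f)_B$ be the mean of $f$ over $B$, and set
\begin{gather*}
\cM_pf(z)=\sup_r(|f|^p)^{1/p}_{B(z,r)},\qquad
f^{\#}(z)=\sup_r\inf_{c\in\R}(|f-c|)_{B(z,r)},\\
\av{f}_{z,r}=\sum_{l\ge0}2^{-l}(|f|)_{B(z,2^lr)}.
\end{gather*}

\begin{lemma}\label{max}
If $1\le p<\min(p_1,p_2)$ and $f\in L^1(M)$, then
\[
\|\cM_pf\|_{\p}\le C\|f\|_{\p},\qquad
\|f\|_{\p}\le C(\|f^\#\|_{\p}+\|f\|_1).
\]
\end{lemma}

\begin{proof}
We argue as in \cite{DK}. We may assume $p=1$ and, by truncation, that $f$ is
bounded. By Theorem \ref{nsw} with radius $r/\xi$ and by \eqref{time}, the mean
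over $B(z,r)$ of a nonnegative function of $t$ is at most $C$ times its mean over
an interval depending only on the ball. So every Muckenhoupt weight
$\mu\in A_{p_2}(\mathbb{T})$ belongs to $A_{p_2}(M)$. The weighted theorems of
Hardy--Littlewood and Fefferman--Stein \cite[Thms.~2.2, 2.3]{DK} then bound
$\cM_1f$ by $f$, and $f$ by $f^\#+\|f\|_1$, in $L^{p_2}(\mu(t)\,dt\,dx)$. Now
apply Rubio de Francia's extrapolation theorem \cite[Thm.~2.5]{DK} on
$\mathbb{T}$ to the $L^{p_2}_x$ norms of these functions.
\end{proof}

We now build the Littlewood--Paley decomposition. For $v\in\R^n$ and $0\le r\le1$
let $V=\sum v_lZ_l^r$, $\gamma=\gamma_{v,r}=e^V$ and $\delta_rv=(r^{d_l}v_l)_l$.
The diffeomorphism $\gamma$ preserves $t$, and it moves points by less than $r$ if
$|v|<1$. There are functions $b_{lh},e_{lh}$, smooth in
$(z,v,r)\in M\times\R^n\times[0,1]$, such that
\begin{equation}\label{flow}
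\begin{gathered}
Z_l^r(f\circ\gamma)=\sum_h b_{lh}\,(Z_h^rf)\circ\gamma,\qquad
\partial_{v_l}(f\circ\gamma)=\sum_h e_{lh}\,(Z_h^rf)\circ\gamma,\\
Y^r(f\circ\gamma)=(Y^rf)\circ\gamma+\sum_h b_{0h}\,(Z_h^rf)\circ\gamma .
\end{gathered}
\end{equation}
The $n\times n$ matrices $b$ and $e$ equal the identity at $v=0$, and
\begin{equation}\label{scal}
r^{d_h}e_{lh}(z,v,r)=r^{d_l}e_{lh}(z,\delta_rv,1).
\end{equation}
Indeed, by \eqref{struct}, $[V,Z_l^r]=\sum_h c_{lh}Z_h^r$, where
$c_{lh}=\sum_iv_ir^{d_i+d_l-d_h}c^h_{il}$ is smooth, vanishes at $v=0$, and has the
scaling property \eqref{scal}. At each point the fields
$W_l(\theta)=(e^{\theta V})_*Z_l^r$ solve the linear system
$W_l'=-\sum_h(c_{lh}\circ e^{-\theta V})W_h$, whose fundamental matrix is smooth and
has the same scaling property. It remains to use the identities
\[
Z_l^r(f\circ\gamma)=(W_l(1)f)\circ\gamma,\qquad
\partial_{v_l}(f\circ\gamma)=\int_0^1(W_l(\theta)f)\circ\gamma\,d\theta,
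\]
and the fact that $\frac{d}{d\theta}(e^{\theta V})_*Y^r$ is a smooth combination of
the $W_h(\theta)$, again by \eqref{struct}.

Fix an open cube $\mathcal{O}\subset\{|v|<1\}$ around $0$ so small that $b$ and $e$
are invertible for $v\in\overline{\mathcal{O}}$. Let $\cA$ be the class of families of
operators
\[
A_rf(z)=\int f(\gamma_{v,r}z)\,\omega(z,v,r)\,dv,\qquad 0<r\le1,
\]
with $\omega$ smooth and compactly supported in $M\times\mathcal{O}\times[0,1]$. They
are uniformly bounded on $L^p$, $1\le p\le\infty$, and $A_rf(z)$ depends only on the
values of $f$ in $B(z,r)$. Hence $\av{A_rf}_{z,r}\le C\av{f}_{z,r}$. From now on we
also write $Z_0=1$, $d_0=1$ and $Z_0^r=r$.

\begin{lemma}\label{calc}
The class $\cA$ is stable under transposition, under commutation with $Y^r$, and under
composition on either side with smooth functions and with the $Z_l^r$. Moreover, if
$A\in\cA$, then $A_rZ_h^r=\sum_{l=0}^nZ_l^rA_r^l$ for suitable $A^l\in\cA$.
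\end{lemma}

\begin{proof}
For the transpose, change variables and use $\gamma_{v,r}^{-1}=\gamma_{-v,r}$. For
$A_rZ_h^r$, use $e^{-1}$ to express $(Z_h^rf)\circ\gamma$ through the
$\partial_{v_l}(f\circ\gamma)$, and integrate by parts. By \eqref{flow}, the cases of
$Z_l^rA_r$ and $[Y^r,A_r]$ reduce to this one. For the last claim, use $b^{-1}$ to
express $(Z_h^rf)\circ\gamma$ through the $Z_l^r(f\circ\gamma)$, and take $Z_l^r$ out of
the integral. The error terms, in which $Z_l^r$ falls on a smooth coefficient, contain a
factor $r$.
\end{proof}

\begin{proposition}\label{LP}
Let $k$ be admissible for the original system. There are $S$ and $A^{I,l,h}$ in $\cA$
such that $S_r1=1$, $S_rf\to f$ in $L^1$ as $r\to0$, and
\begin{equation}\label{dec}
(S_{r/2}-S_r)f=r^k\sum_{|I|\le k}\ \sum_{l,h=0}^nZ_l^rA_r^{I,l,h}Z_h^r\,Z_If
\end{equation}
for all $f\in L^1$ compactly supported in $U_0$. If $k=0$, no support condition is
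needed.
\end{proposition}

\begin{proof}
We may assume that $f$ is smooth. Let $L=nsk+k+s+1$. Define $S_r$ by
$\omega=\phi(v)$, where $\phi\in C_0^\infty(\mathcal{O})$ has integral $1$ and vanishing
moments of orders $1,\dots,L$. Then $S_{r/2}-S_r$ corresponds to
$2^{d_1+\dots+d_n}\phi(\delta_2v)-\phi(v)$. All moments of this function up to order $L$
vanish, so it equals $\sum_{|\beta|=L}\partial^\beta\phi_\beta$ with
$\phi_\beta\in C_0^\infty(\mathcal{O})$. We integrate by parts in $v$.

Put $g_{lh}=r^{d_h}e_{lh}$. By \eqref{flow}, $\partial_v^\beta(f\circ\gamma)$ is a sum of
terms
\[
\Big(\prod_i\partial_v^{\beta_i}g_{l_ih_i}\Big)(Z_Jf)\circ\gamma,\qquad
|J|=\sum_i d_{h_i},\quad\sum_i(|\beta_i|+1)=L .
\]
The product is $r^{|J|}$ times a smooth function. By \eqref{scal} it is also $r^L$ times
a smooth function. So $(S_{r/2}-S_r)f$ is a sum of terms $r^mA_rZ_Jf$ with $A\in\cA$ and
$m=\max(|J|,L)$.

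We claim that, if $m\ge L$ and $|J|\le m$, then $Z_Jf$ is a combination with smooth
coefficients of terms $Z_{J'}Z_If$ with $|I|\le k$ and $|J'|\le m-k$. This is trivial for
$k=0$. For $k>0$ we use induction on the number of factors of $Z_J$. If there are at most
$nk$, then $|J|\le nsk\le m-k$ and we take $I$ empty. Otherwise some $Z_l$ occurs at least
$k$ times. By \eqref{struct} we can move $Z_l^k$ to the right end, up to words with fewer
factors and no larger weight. Now there are three cases. If $Z_l$ does not involve $Y$,
then $Z_l^k$ is a combination of products of $kd_l$ fields $X_j$, and we let $Z_I$ be the
last $k$ factors. If $d_l$ divides $k$, we let $Z_I=Z_l^{k/d_l}$. In the remaining case
$Z_l=0$ on $U_0$, by admissibility. This proves the claim.

Since $m-k>s$, the operator $r^{m-k}Z_{J'}$ is a product of at least two factors among
$Z_0^r,\dots,Z_n^r$. Using Lemma \ref{calc}, absorb into $A_r$ all of them except the last
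two, and move the first of these two to the left.
\end{proof}

\section{Regularization of distributional solutions}

Let $\Omega'\Subset\Omega\Subset\Omega_0$ and $\Omega_T=(0,T)\times\Omega$. In this section
we prove a crude estimate. What matters is that its constant is uniform.

\begin{definition}
We write $u\in L^1((0,T),\cD'(\Omega))$ if $u\in\cD'(\Omega_T)$ and, for every
$\phi\in C_0^\infty(\Omega)$, the distribution $\psi\mapsto\av{u,\psi\otimes\phi}$ is a
function $h_\phi\in L^1(0,T)$.
\end{definition}

This class contains the one used in \cite[\S3]{B}, where finite order in $x$ is a separate
assumption. The next lemma makes that assumption unnecessary.

\begin{lemma}\label{order}
If $u\in L^1((0,T),\cD'(\Omega))$ and $\zeta\in C_0^\infty(\Omega)$, then
$\zeta u\in L^1((0,T),H^{-\sigma}(\R^N))$ for some $\sigma$.
\end{lemma}

\begin{proof}
By the closed graph theorem there is $m$ such that $\|h_\phi\|_1\le C\|\phi\|_{C^m}$ for
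all $\phi$ supported in $\operatorname{supp}\zeta$. So the Fourier coefficients in $x$ of
$\zeta u$, on a large cube, have $L^1(0,T)$ norms $O((1+|j|)^m)$. The Fourier series then
converges absolutely in $L^1_tH^{-m-N-1}_x$.
\end{proof}

In particular $u$ can be multiplied by functions in $\cF$. So $Pu$ makes sense for
\begin{equation}\label{P}
P=Y-\sum a_{ij}X_iX_j+\sum b_jX_j+b_0,\qquad a_{ij},b_j,b_0\in\cF .
\end{equation}
If also $Pu\in L^1((0,T),\cD'(\Omega))$, then $\zeta u\in W^{1,1}_tH^{-\sigma}_x$ for some
$\sigma$, and $u(0,\cdot)$ is well defined.

\begin{theorem}\label{hypo}
Assume (H) and \eqref{ell}. Let $u\in L^1((0,T),\cD'(\Omega))$ solve $Pu=f$, with
$\partial_x^\beta f\in L^1(\Omega_T)$ for all $\beta$, and let $0<\tau<T$. Then every
$\partial_x^\beta u$ is continuous on $[\tau,T]\times\overline{\Omega'}$. Given $\beta$ and
$\sigma\ge0$, there are $m$ and $C$ such that
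\[
\sup_{[\tau,T]\times\Omega'}|\partial_x^\beta u|\le
C\Big\{\|u\|_{L^1((0,T),H^{-\sigma}(\Omega))}
+\sum_{|\beta'|\le m}\|\partial_x^{\beta'}f\|_{L^1(\Omega_T)}\Big\}.
\]
They depend on $P$ only through $q,s,\nu$, bounds for the derivatives of the vector fields
and for the $x$-derivatives of the coefficients, and a lower bound for the largest
$N\times N$ minor, in absolute value, of $(Z_1,\dots,Z_n)$.
\end{theorem}

\begin{proof}
Take $\Omega'\Subset\Omega''\Subset\Omega$, and cut off $X_0,\dots,X_q$ and $b_0$ outside a
neighborhood of $\overline{\Omega''}$. In this proof $\|\cdot\|_\sigma$ is the norm of
$L^2((0,T),H^\sigma(\R^N))$, and $\Lambda=(1-\Delta_x)^{1/2}$. Let $\Psi^\sigma$ be the class
of pseudodifferential operators in $x$ of order $\sigma$, with symbol bounds uniform in $t$.
Let $v\in\bigcap_\sigma H^1((0,T),H^\sigma)$ vanish near $t=0$. Integration by parts gives
\begin{equation}\label{energy}
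\|v(T)\|_{L^2}^2+\sum_{j=1}^q\|X_jv\|_0^2\le C\big(|(Pv,v)|+\|v\|_0^2\big).
\end{equation}
If $S,\partial_tS\in\Psi^\sigma$, then Leibniz's rule for commutators gives
\begin{equation}\label{comm}
[P,S]=S_0+\sum S_jX_j=S_0'+\sum X_jS_j,\qquad S_0,S_0',S_j\in\Psi^\sigma .
\end{equation}

\emph{Step 1: a subelliptic estimate.} Let $E=\|Pv\|_0+\|v\|_0$. Suppose that a commutator
$Z$ satisfies $\|Zv\|_{\varepsilon-1}\le CE$, with $0<\varepsilon\le1$. By \eqref{energy} this
holds for $Z=X_j$ and $\varepsilon=1$. Put $\delta=\varepsilon/4$, and consider operators
$S=S'Z+S''$ with $S',S''\in\Psi^{2\delta-1}$ smooth in $t$. Then $\|Sv\|_{2\delta}\le CE$ by
assumption, and $\|PSv\|_{-2\delta}\le CE$ by \eqref{comm}. Applying \eqref{energy} to $Sv$
we get
\begin{equation}\label{Sv}
\|Sv\|_0+\|Sv(T)\|_{L^2}+\sum\|X_jSv\|_0\le CE .
\end{equation}
Let $W\in\{Y,X_1,\dots,X_q\}$ and $K=\Lambda^{2\delta-2}[W,Z]\in\Psi^{2\delta-1}$. Integrating
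by parts, and commuting $W$ and $Z$ with $K$, we find
\begin{align*}
\|[W,Z]v\|_{\delta-1}^2&=(WZv-ZWv,Kv)\\
&=(Wv,S^{(1)}v)+(v,S^{(2)}v)+(v(T),S^{(3)}v(T))_{L^2},
\end{align*}
where each $S^{(i)}$ has the form just considered. By \eqref{energy} and \eqref{Sv} this is at
most $CE^2$. When $W=Y$, to bound the first term we express $Yv$ by \eqref{P} and integrate
by parts once in $X_i$. By induction and (H), we obtain with $\varepsilon=4^{-s}$
\begin{equation}\label{sub}
\|v\|_\varepsilon\le C(\|Pv\|_0+\|v\|_0)\qquad
\text{if }\operatorname{supp}v\subset(0,T]\times\Omega''.
\end{equation}

\emph{Step 2: iteration.} Subtracting $\int_0^tf\,dt'$ from $u$, we may assume that the
$x$-derivatives of $f$ are bounded on $(0,T)\times\Omega''$. By Lemma \ref{order} and the
equation, $u$ is locally in $W^{1,1}_tH_x^{-\sigma-2}\subset L^2_tH_x^{-\sigma-2}$ for some
$\sigma$.

Let $\zeta_0,\zeta_1,\zeta_2\in C_0^\infty((0,T]\times\Omega'')$, each equal to $1$ near the
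support of the previous one. Suppose that $E'=\|\zeta_2u\|_\mu+\|\zeta_2f\|_\mu$ is finite for
some $\mu\in\R$. The smoothing operators $J_i=\zeta_i\Lambda^\mu e^{\theta\Delta_x}\zeta_i$ are
bounded in $\Psi^\mu$ for $0<\theta<1$. By \eqref{energy} and the second form of \eqref{comm},
$\|X_jJ_1u\|_0\le CE'$. Letting $\theta\to0$ we get $\|\zeta_1^2X_ju\|_\mu\le CE'$. The first
form of \eqref{comm} now gives $\|PJ_0u\|_0\le CE'$, and \eqref{sub} gives
$\|\zeta_0^2u\|_{\mu+\varepsilon}\le CE'$.

After finitely many steps, $u$ is locally bounded in $L^2_tH^\mu_x$ for any prescribed $\mu$.
By the equation, so is $u_t$. Sobolev's embedding concludes the proof.
\end{proof}

\begin{remark}\label{zero}
If $u(0,\cdot)=0$ we can take $\tau=0$: it suffices to extend $u$ and $f$ by zero, and $a$ by
the identity, to negative times. In particular \cite[Thm.~3.3]{B} holds without the finite
order assumption.
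\end{remark}

\section{Sharp estimates for operators with $t$-measurable coefficients}

We return to $M$, with a matrix $a\in\cF$ satisfying \eqref{ell}. Let $P=\lambda-\cL$, where the
constant $\lambda\ge1$ is so large that $P^*1\ge1$. After time reversal the transpose $P^*$ has
the form \eqref{P}, and the three lemmas below hold for $P^*$ with the same proofs. Let
$\cE=\{u\in\cF:u_t\in\cF\}$. Let $\cD^m$ be the class of operators $\sum_{|I|\le m}c_IZ_I$ with
$c_I\in\cF$. It is stable under transposition.

\begin{lemma}\label{G}
The map $P:\cE\to\cF$ is bijective, and its inverse $G$ satisfies
\begin{equation}\label{L1}
\sup_t\|Gf(t,\cdot)\|_{L^1(\mathbb{T}^N)}\le C\|f\|_{L^1(M)}.
\end{equation}
Thus $G$ extends to $L^1(M)$, and $Gf$ is the only $L^1$ solution of $Pu=f$.
\end{lemma}

\begin{proof}
For $u\in\cE$ and $w=(u^2+\varepsilon^2)^{1/2}$, convexity gives $Pw\le|Pu|+C\varepsilon$. Since
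$P^*1\ge1$, the periodic function $m(t)=\int w\,dx$ satisfies
$m'+m\le\int|Pu|\,dx+C\varepsilon$. Hence
$\sup m\le\int m+\int(m')_+\le2\|Pu\|_1+C\varepsilon$. This proves injectivity and \eqref{L1}.

In the same way $\|v\|_1\le C\|P^*v\|_1$ for $v\in\cE$. By the Hahn--Banach theorem, $Pu=f$ has a
solution $u\in L^\infty$ for each $f\in\cF$. By Theorem \ref{hypo}, every $L^1$ solution with
$f\in\cF$ belongs to $\cE$. This gives surjectivity, and uniqueness in $L^1$.
\end{proof}

Below, $L$ denotes a large integer which depends on the orders of the operators involved, but
not on $z$ or $r$.

\begin{lemma}\label{local}
Let $D\in\cD^m$ and $B=B(z,r)$, with $r\le1+\operatorname{diam}M$. If $u\in L^1(B)$, $Pu=f$ in
$B$, and $f\in\cF$ on $B$, then
\begin{equation}\label{loc}
r^m|Du(z)|\le C\Big\{(|u|)_B+r^2\sum_{|J|\le L}r^{|J|}(|Z_Jf|)_B\Big\}.
\end{equation}
If $f\in L^1(M)$ and $f\in\cF$ on $B$, then
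\begin{equation}\label{locG}
|DGf(z)|\le\frac{Cr^{2-m}}{|B|}
\Big\{\|f\|_{L^1(M)}+\sum_{|J|\le L}r^{|J|}\|Z_Jf\|_{L^1(B)}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $r\le r_0$. Pull back $r^2P$ by the map $\Phi$ of Theorem \ref{nsw}. By \eqref{time},
the $Z_l^r$ become fields with no $\partial_{y_0}$ component, and $Y^r$ becomes $\partial_{y_0}$ plus
such a field. Also, $\partial_{y_1},\dots,\partial_{y_N}$ are combinations of the pulled back $Z_l^r$
with uniformly smooth coefficients. So the pullback of a function in $\cF$ has uniformly bounded
derivatives in $y_1,\dots,y_N$. Therefore Theorem \ref{hypo} applies on a fixed cube around $0$,
with time $y_0$ and with constants independent of $z$ and $r$. Since $L^1\subset H^{-N}$ and
$|\det d\Phi|\approx|B|$, we obtain \eqref{loc}.

The ball $B$ lies in a time slab of length $2r^2$, so $\int_B|Gf|\le Cr^2\|f\|_1$ by \eqref{L1}.
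This gives \eqref{locG}.
\end{proof}

\begin{lemma}\label{key}
Let $D\in\cD^m$ and $D'\in\cD^{m'}$, with $m+m'\ge3$, and put
\[
\cK_r=r^{m+m'-2}DGD',\qquad 0<r\le1 .
\]
Then for $f\in\cF$, $A\in\cA$ and almost every $z$,
\begin{gather}
|\cK_rf(z)|\le C\sum_{|J|\le L}r^{|J|}\av{Z_Jf}_{z,r},\label{K1}\\
|\cK_rA_rf(z)|+|A_r\cK_rf(z)|\le C\av{f}_{z,r}.\label{K2}
\end{gather}
\end{lemma}

\begin{proof}
First let $f$ be supported in $\{\rho<d(z,\cdot)<4\rho\}$. For $\phi\in C_0^\infty(B(z,\rho/2))$,
apply \eqref{locG} to $G^*$ on balls of radius $\rho/2$. We get
\[
|D'^*G^*\phi|\le C\rho^{2-m'}|B(z,4\rho)|^{-1}\|\phi\|_1\quad\text{on }\operatorname{supp}f .
\]
By duality, $|GD'f|\le C\rho^{2-m'}(|f|)_{B(z,4\rho)}$ on $B(z,\rho/2)$. There $GD'f$ solves the
homogeneous equation, so \eqref{loc} gives
$|\cK_rf(z)|\le C(r/\rho)^{m+m'-2}(|f|)_{B(z,4\rho)}$. We sum over $\rho=2^{l-1}r$, $l\ge0$, using a
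smooth partition of unity, and find
\begin{equation}\label{far}
|\cK_rf(z)|\le C\av{f}_{z,r}\qquad\text{if }f=0\text{ on }B(z,r).
\end{equation}

Let $\chi_0\in C_0^\infty(B(z,3r))$ satisfy $0\le\chi_0\le1$ and $\chi_0=1$ on $B(z,2r)$. Then
$\chi=S_r\chi_0$ equals $1$ on $B(z,r)$ and vanishes outside $B(z,4r)$. By Lemma \ref{calc},
$|Z_J\chi|\le C_Jr^{-|J|}$. Applying \eqref{locG} to $D'(\chi f)$ and \eqref{far} to $(1-\chi)f$, we
obtain \eqref{K1}. The bound for $\cK_rA_r$ follows, since $r^{|J|}Z_JA_r\in\cA$.

For $A_r\cK_r$, write $f=f_1+f_2$ with $f_i\in\cF$ and $|f_i|\le|f|$, where $f_1$ is supported in
$B(z,4r)$ and $f_2=0$ on $B(z,3r)$. By \eqref{far}, $|\cK_rf_2|\le C\av{f}_{z,r}$ on $B(z,2r)$. So
$A_r\cK_rf_2$ satisfies the same bound on $B(z,r)$. Next, by \eqref{locG} for $G^*$ and Lemma
\ref{calc}, every smooth $\phi$ satisfies
\[
|\cK_r^*A_r^*\phi|\le C|B(z,4r)|^{-1}\|\phi\|_1\quad\text{on }B(z,4r).
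\]
By duality, $\|A_r\cK_rf_1\|_\infty\le C(|f|)_{B(z,4r)}$. Since $\av{f}_{w,r}\approx\av{f}_{z,r}$ for
$w\in B(z,r)$, this proves \eqref{K2} almost everywhere on each such ball.
\end{proof}

\begin{proposition}\label{sum}
Let $\cK_r$ be as above, with $D,D'$ having smooth coefficients. Let $A\in\cA$, $0\le h\le n$ and
$R_r=\cK_rA_rZ_h^r$. Then the finite sums $R=\sum_{j=0}^{j_0}R_{2^{-j}}$ satisfy, uniformly in $j_0$,
\[
\|Rf\|_{\p}\le C\|f\|_{\p},\qquad\|Rf\|_{C^\alpha}\le C\|f\|_{C^\alpha_x}.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: a single scale.} Put $\tilde A_r=A_rZ_h^r\in\cA$. By \eqref{K2},
\begin{equation}\label{Ra}
|R_rf(z)|+|R_r^*f(z)|\le C\av{f}_{z,r},
\end{equation}
and by density this holds for all $f\in L^1$. For a Lipschitz function $g$ let
$\|g\|_{(r)}=\|g\|_\infty+\|Y^rg\|_\infty+\sum_l\|Z_l^rg\|_\infty$. Mollifying $g$ and integrating along
the curves which define $d$, we have
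\begin{equation}\label{lip}
|g(z)-g(w)|\le C\|g\|_{(r)}\min\{1,d(z,w)/r\}.
\end{equation}
We control $Y$ through the equation. Since $YG=1-(P-Y)G$,
\begin{equation}\label{YG}
YDG=D+\tilde DG,\qquad\tilde D=[Y,D]-D(P-Y)\in\cD^{m+2}.
\end{equation}
So $Z_l^r\cK_r$ and $Y^r\cK_r-r^{m+m'}DD'$ are again of the type treated in Lemma \ref{key}, and
\eqref{K1} yields
\begin{equation}\label{Kr}
\|\cK_rg\|_{(r)}\le C\sum_{|J|\le L}r^{|J|}\|Z_Jg\|_\infty .
\end{equation}
For $R_r^*=\tilde A_r^*\cK_r^*$ we use \eqref{K2}, the analogue of \eqref{YG} for $G^*$, and the fact
that $Z_l^r\tilde A_r^*$, $[Y^r,\tilde A_r^*]$ and $r^{m+m'}\tilde A_r^*D'^*D^*$ belong to $\cA$.
Altogether,
\begin{equation}\label{Rb}
\|R_rf\|_{(r)}+\|R_r^*f\|_{(r)}\le C\|f\|_\infty .
\end{equation}
Since $Z_h^r1$ equals $0$ or $r$, we have $r^{|J|}Z_J\tilde A_r1=O(r)$. Also $\cK_r^*1=O(r)$, because
$m+m'\ge3$. Hence
\begin{equation}\label{Rc}
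|R_r1|+|R_r^*1|\le Cr .
\end{equation}

\emph{Step 2: the H\"older bound.} Every $A'\in\cA$ acts on time slices, so
$|A'_rf-fA'_r1|\le Cr^\alpha\|f\|_{C^\alpha_x}$. Take $A'_r=r^{|J|}Z_J\tilde A_r$ and use \eqref{Kr}. We
get $\|R_rf\|_{(r)}\le Cr^\alpha\|f\|_{C^\alpha_x}$. The bound follows from \eqref{lip}, since
$\sum_j2^{-j\alpha}\min\{1,2^jd\}\le Cd^\alpha$.

\emph{Step 3: the $L^2$ bound.} Let $r\le\rho\le1$ and $\|g\|_{(\rho)}\le1$. By \eqref{lip},
$\av{g-g(z)}_{z,r}\le C(r/\rho)^{1/2}$. So \eqref{Ra} and \eqref{Rc} give
$|R_rg|+|R_r^*g|\le C(r/\rho)^{1/2}$. By \eqref{Rb}, the operators $R_rR_\rho^*$ and $R_r^*R_\rho$ then
have norm at most $C(r/\rho)^{1/2}$ on $L^\infty$. By \eqref{Ra} and duality they have norm at most $C$
on $L^1$, and hence at most $C(r/\rho)^{1/4}$ on $L^2$. The Cotlar--Stein lemma shows that $R$ is
uniformly bounded on $L^2$.

\emph{Step 4: the other exponents.} Suppose that $R$ is uniformly bounded on $L^p$ for some $p>1$. We
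claim that $(Rf)^\#\le C\cM_pf$. Fix $B=B(z,\rho)$ and normalize $\cM_pf(z)=1$. The part of $f$ in
$B(z,2\rho)$ contributes at most $C$ to $(|Rf|)_B$. So we may assume $f=0$ on $B(z,2\rho)$. For any $g$
vanishing on that ball, \eqref{Ra} gives
\[
|R_rg|\le C\min\{1,r/\rho\}\,\cM_1g(z)\quad\text{on }B .
\]
This controls the sum over $r\le\rho$. For $r>\rho$, let $\theta=(r/\rho)^{1/p}$ and
$g=f1_{\{|f|>\theta\}}$, so that $\cM_1g(z)\le\theta^{1-p}$. Applying \eqref{Rb} and \eqref{lip} to $f-g$,
we see that the oscillation of $R_rf$ on $B$ is at most
\[
C(\theta^{1-p}+\theta\rho/r)=2C(\rho/r)^{1-1/p}.
\]
This is summable over dyadic $r>\rho$, and the claim follows.

By Lemma \ref{max}, $R$ is then uniformly bounded on $L^{\p}$ whenever $p_1,p_2>p$. The same argument
applies to $R^*$. Starting from $p=2$ and using duality, we get boundedness on every $L^p$,
$1<p<\infty$, and therefore on every $L^{\p}$.
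\end{proof}

We can now prove the main result. Fix $\sigma\ge N$ and write $\|u\|_*$ for the norm of
$L^1((0,T),H^{-\sigma}(\Omega))$. It is at most $C\|u\|_{L^1(\Omega_T)}$. By Lemma \ref{order} it is
always finite after shrinking $\Omega$ and increasing $\sigma$.

\begin{theorem}[Maximal regularity in $x$]\label{main}
Let $\cL$ be as in \eqref{op}, with (H), \eqref{ell} and $a_{ij}\in\cF$ on $\Omega_T$; for instance, let
$a_{ij}=a_{ij}(t)$ be measurable. Let $k$ be admissible, $\Omega'\Subset\Omega\Subset\Omega_0$,
$0<\tau<T$ and $U'=(\tau,T)\times\Omega'$. Let $u\in L^1((0,T),\cD'(\Omega))$ solve $\cL u=F$.

(i) If $F\in W^{k,\p}_Z(\Omega_T)$, then $u\in W^{k+2,\p}_Z(U')$ and
\[
\|u\|_{W^{k+2,\p}_Z(U')}+\|Yu\|_{W^{k,\p}_Z(U')}
\le C\big\{\|F\|_{W^{k,\p}_Z(\Omega_T)}+\|u\|_*\big\}.
\]

(ii) If $F\in C^{k,\alpha}_{Z,x}(\Omega_T)$, then $u\in C^{k+2,\alpha}_Z(U')$ and
\[
\|u\|_{C^{k+2,\alpha}_Z(U')}+\|Yu\|_{C^{k,\alpha}_{Z,x}(U')}
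\le C\big\{\|F\|_{C^{k,\alpha}_{Z,x}(\Omega_T)}+\|u\|_*\big\}.
\]
If $u(0,\cdot)=0$, one may take $\tau=0$. The constants depend on $a$ only through $\nu$ and bounds for
its $x$-derivatives.
\end{theorem}

Note that in (ii) the derivatives $Z_Iu$, $|I|\le k+2$, are H\"older continuous in time as well, although
$a$ and $F$ need not be continuous.

\begin{proof}
By compactness it suffices to work near a point $z_0\in\overline{U'}$. For $t\ge T$ extend $F$ by zero
and $a$ by the identity. Transfer the vector fields to $M$, with $U_2\Subset(0,\infty)\times\Omega$.
Replace $a$ by $\chi a+(1-\chi)\mathrm{Id}$, completed by the identity in the new indices. Let
$\zeta\in C_0^\infty(U_0)$ equal $1$ on a cube $U_*$ around $z_0$, and put $f=-\zeta e^{-\lambda t}F$.

Let $|K|\le k+2$. By \eqref{dec}, $Z_KG(S_{r/2}-S_r)f$ is a finite sum of terms $R_r(Z_If)$ with
$|I|\le k$. Here $R_r$ is as in Proposition \ref{sum}, with
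\[
D=Z_K,\quad m=k+2,\qquad D'=Z_l,\quad m'=d_l\ge1 .
\]
The term $Z_KGS_1f$ is controlled by \eqref{locG} in case (i), and by \eqref{Kr} with $r=1$ in case (ii).
We sum over dyadic $r$ and use $GS_rf\to Gf$ in $L^1$. This gives
\begin{equation}\label{glob}
\|Gf\|_{W^{k+2,\p}_Z(M)}\le C\|f\|_{W^{k,\p}_Z(M)},\qquad
\|Gf\|_{C^{k+2,\alpha}_Z(M)}\le C\|f\|_{C^{k,\alpha}_{Z,x}(M)} .
\end{equation}
For $k=0$ the argument applies to every $f$ on $M$.

The difference $w=e^{-\lambda t}u-Gf$ solves $Pw=0$ in $U_*\cap\{t<T\}$. By Theorem \ref{hypo} and the
equation, each $\partial_x^\beta w$ and $\partial_t\partial_x^\beta w$ is bounded near $z_0$, for $t<T$, by
$C(\|u\|_*+\|f\|_1)$. This proves the bounds for $u$. Those for $Yu=\sum a_{ij}X_iX_ju-F$ follow. For
$\tau=0$, argue as in Remark \ref{zero}.
\end{proof}

\begin{corollary}\label{carnot}
Let $\cL=\sum a_{ij}(t)X_iX_j-\partial_t$ on a Carnot group of step $s\ge2$, with $a$ measurable and
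satisfying \eqref{ell}. Consider distributional solutions of $\cL u=F$ in $\Omega_T$ with $u(0,\cdot)=0$.
For every $k\ge0$,
\[
\|u\|_{L^{p_1}_tW_X^{k+2,p_2}(\Omega')}+\|u_t\|_{L^{p_1}_tW_X^{k,p_2}(\Omega')}
\le C\big\{\|F\|_{L^{p_1}_tW_X^{k,p_2}(\Omega)}+\|u\|_*\big\},
\]
where $t$ ranges over $(0,T)$. For integers $h,k\ge0$, the estimate
\[
\|u\|_{L^{p_1}_tW_{X^R}^{k,p_2}(\Omega')}
\le C\big\{\|F\|_{L^{p_1}_tW_{X^R}^{h,p_2}(\Omega)}+\|u\|_{L^{\p}(\Omega_T)}\big\}
\]
holds for all such solutions if and only if $h\ge k-2/s$.
\end{corollary}

\begin{proof}
The first estimate is Theorem \ref{main}(i). For the second, apply that theorem at order zero, with
$\sigma=N+h$, to the equations $\cL X_I^Ru=X_I^RF$, $|I|\le h$. This settles $k\le h$. If $s=2$ it also
settles $k=h+1$, since each $X_j^R$ is then a combination with polynomial coefficients of the $X_i$ and
the $[X_i,X_l]$.

Conversely, expand $X_j^R$ in a graded left invariant basis. The coefficients at $x$ are those of
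$\operatorname{Ad}_{x^{-1}}X_j$. As $x$ and $j$ vary, these vectors span an ideal containing the
generators, hence the whole Lie algebra. The coefficients are polynomials, so for some $j$ and some
$x_0\in\Omega'$ the component $Z$ in the top layer is nonzero. For a test function $\phi\ne0$ and small
$r$ let
\[
u(t,x)=\phi\big(r^{-2}(t-T/2),\,D_{1/r}(x_0^{-1}\circ x)\big),
\]
where $D_{1/r}$ is the group dilation. In the rescaled variables the fields $r^sX_i^R$ converge smoothly
as $r\to0$, and $r^sX_j^R\to Z$. Since $Z^k\phi\ne0$, the left side of the estimate is at least
$cr^{-sk}\|u\|_{\p}$. The right side is at most $Cr^{-2-sh}\|u\|_{\p}$. Hence $sk\le sh+2$.
\end{proof}

We close the section with two examples, which rule out two natural extensions of Theorem \ref{main}.

\begin{example}[Admissibility cannot be dropped]\label{kolm}
Let $\cL=\partial_{x_1}^2-x_1\partial_{x_2}-\partial_t$ and $0\in\Omega'$. The nonzero commutators are
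$\partial_{x_1}$ and $-\partial_{x_2}$, of weights $1$ and $3$, so the admissible $k$ are the multiples of
$3$. The bounded function $\phi(y)=\int_0^\infty e^{-iy\xi-\xi^3/3}d\xi$ satisfies $\phi''-iy\phi=-1$ and
$\phi(0)>0$. Thus
\[
u=\mu^{-2}e^{i\mu^3x_2}\phi(\mu x_1)\quad\text{solves}\quad\cL u=-e^{i\mu^3x_2}.
\]
Let $k=3m+1$ or $k=3m+2$, and let $\mu\to\infty$. The right side of (i) is $O(\mu^{3m})$. That of (ii) is
$O(\mu^{3m+\alpha})$, because $|x_2-x_2'|\le Cd^3$ at equal times. The left sides contain
$\partial_{x_2}^{m+1}u$, whose modulus is about $\mu^{3m+1}$ for $|x_1|\le c/\mu$. So they are at least
$c\mu^{3m+1-1/p_2}$ and $c\mu^{3m+1}$, respectively. For this operator, therefore, (i) and (ii) hold
exactly when $k$ is admissible.
\end{example}

\begin{example}[The vector fields cannot be merely measurable in $t$]\label{jump}
Let $X_1=\partial_{x_1}$. Let $X_2=x_1\partial_{x_2}$ for $t<t_0$ and $X_2=\partial_{x_2}$ for $t>t_0$.
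H\"ormander's condition holds uniformly in $t$, as in \cite{K1}. Let $\cL=X_1^2+X_2^2-\partial_t$ and, for
a test function $\phi\neq0$,
\[
u=h(t)\phi(\mu^{1/2}x_1)\sin(\mu x_2),\qquad
h(t)=\begin{cases}e^{\mu(t-t_0)},&t<t_0,\\ e^{-\mu^2(t-t_0)},&t\ge t_0.\end{cases}
\]
Then $|u|+|\cL u|\le C\mu h$, and both functions vanish for $|x_1|>C\mu^{-1/2}$. On a fixed bounded
neighborhood of $(t_0,0)$ we get
\[
\|u\|_{\p}+\|\cL u\|_{\p}\le C\mu^{1-\frac1{p_1}-\frac1{2p_2}},\qquad
\|X_2^2u\|_{\p}\ge c\mu^{2-\frac2{p_1}-\frac1{2p_2}} .
\]
So (i) fails at order zero, for every $\p$.
\end{example}

\section{Coefficients with low regularity in space}

Let $U'\Subset U\Subset\R\times\Omega_0$ be open sets. We assume (H) and \eqref{ell}, but no longer that
$a\in\cF$. Let $S^{2,\p}=\{u\in W^{2,\p}_Z:Yu\in L^{\p}\}$, written $S^{2,p}$ if $p_1=p_2=p$.

\begin{definition}
We say that $a\in VMO_x(U)$ if
\[
\eta_a(R)=\sup_{B(z,r)\subset U,\ r\le R}\ \inf_{\bar a}\,(|a-\bar a|)_{B(z,r)}\longrightarrow0
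\quad\text{as }R\to0,
\]
where $\bar a=\bar a(t)$ ranges over measurable matrices depending only on time.
\end{definition}

The matrices satisfying \eqref{ell} form a closed convex set. Projecting on it, we may assume that
$\bar a$ satisfies \eqref{ell}. If $a\in C^\alpha_x$ and $z=(t,x)$, the choice
$\bar a(t')=a(e^{(t'-t)Y}z)$ gives, for $w=(t',x')$ near $z$,
\begin{equation}\label{freeze}
|a(w)-\bar a(t')|\le Cd(z,w)^\alpha .
\end{equation}
Indeed $d(w,e^{(t'-t)Y}z)\le2d(z,w)$. In particular $C^\alpha_x\subset VMO_x$.

We transfer the problem to $M$ near a point $z_0\in U$, with $U_2\subset U$, and complete $\bar a$ by the
identity where it is not defined. Let $\bar P$ and $\bar G$ be the operators of the previous section for
the matrix $\bar a$. Both $\lambda$ and all the constants can be chosen independently of $\bar a$.

\begin{lemma}\label{osc}
For $1<p<\infty$, $\kappa\ge2$ and $g\in L^p(M)$,
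\[
\inf_c\,(|X_iX_j\bar Gg-c|^p)^{1/p}_{B(z,r)}\le
C\kappa^Q(|g|^p)^{1/p}_{B(z,\kappa r)}+C\kappa^{-1}\av{g}_{z,\kappa r}.
\]
\end{lemma}

\begin{proof}
For the part of $g$ in $B(z,\kappa r)$, use \eqref{glob} with $k=0$ and the doubling property. Let $g_l$
be the part of $g$ in $\{2\rho\le d(z,\cdot)<4\rho\}$, where $\rho=2^{l-1}\kappa r$ and $l\ge0$. By
\eqref{locG} and \eqref{YG}, the derivatives of $X_iX_j\bar Gg_l$ along $Y^\rho$ and the $Z_h^\rho$ are
bounded on $B(z,\rho)$ by $C(|g|)_{B(z,4\rho)}$. So its oscillation on $B(z,r)$ is at most
$C(r/\rho)(|g|)_{B(z,4\rho)}$. Now sum over $l$.
\end{proof}

\begin{theorem}\label{vmo}
If $a\in VMO_x(U)$, then every $u\in S^{2,\p}(U)$ satisfies
\[
\|u\|_{W^{2,\p}_Z(U')}+\|Yu\|_{L^{\p}(U')}\le
C\big\{\|\cL u\|_{L^{\p}(U)}+\|u\|_{L^{\p}(U)}\big\},
\]
where $C$ depends on $a$ only through $\nu$ and $\eta_a$.
\end{theorem}

\begin{proof}
First let $u$ be supported in $B(z_0,R')$, where $R'\le R$ and $B(z_0,3R)\Subset U_0$. Put
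$H=\sum|X_iX_ju|$ and $f=|\cL u|+|u|$, and fix $1<p<\tilde p<\min(p_1,p_2)$. By Lemma \ref{G}, for every
$\bar a$ we have
\[
u=\bar Gg,\qquad g=\lambda u-\cL u+\sum(a_{ij}-\bar a_{ij})X_iX_ju .
\]
If $\kappa r\le R$, then $B(z,\kappa r)$ either misses the support of $u$ or lies in $U_0$. For these
balls we use Lemma \ref{osc} and H\"older's inequality, and take the infimum over $\bar a$. If
$\kappa r>R$, the mean of $H$ over $B(z,r)$ is at most $C_{\kappa,R}\|H\|_1$. Thus
\[
(X_iX_ju)^\#\le C\big(\kappa^{-1}+\kappa^Q\eta_a(R)^{\frac1p-\frac1{\tilde p}}\big)\cM_{\tilde p}H
+C\kappa^Q\cM_{\tilde p}f+C_{\kappa,R}\|H\|_1 .
\]
Also $\|H\|_1\le|B(z_0,R')|^{1-1/p}\|H\|_{\p}$. Apply Lemma \ref{max}, and choose first $\kappa$ large,
then $R$ small, then $R'$ small. We obtain $\|H\|_{\p}\le C\|f\|_{\p}$.

By a partition of unity, every $v\in S^{2,\p}$ supported in a fixed compact subset of $U$ satisfies
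\[
\sum\|X_iX_jv\|_{\p}\le C\Big\{\|\cL v\|_{\p}+\sum\|X_iv\|_{\p}+\|v\|_{\p}\Big\}.
\]
Taylor's formula along the flow of $X_i$, which preserves $t$, gives for small $\varepsilon$
\[
\|X_iv\|_{\p}\le\varepsilon\|X_i^2v\|_{\p}+C\varepsilon^{-1}\|v\|_{\p}.
\]
Take cutoffs $\zeta_m$ supported in one compact subset of $U$, with $\zeta_0=1$ on $U'$, $\zeta_{m+1}=1$
near $\operatorname{supp}\zeta_m$, and $|\partial^\beta\zeta_m|\le C2^{m|\beta|}$ for $|\beta|\le2$. Let
$H_m=\sum\|X_iX_j(\zeta_mu)\|_{\p}$. The last two inequalities, with $\varepsilon=c2^{-m}$, give
\[
H_m\le\tfrac18H_{m+1}+C\|\cL u\|_{L^{\p}(U)}+C4^m\|u\|_{L^{\p}(U)} .
\]
Since $H_m=O(4^m)$, iteration bounds $H_0$. The remaining terms are bounded by the interpolation
inequality and the equation.
\end{proof}

\begin{theorem}\label{schauder}
Let $a,F\in C^\alpha_x(U)$, and let $u\in S^{2,p}(U)$ solve $\cL u=F$, for some $1<p<\infty$. Then
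$u\in C^{2,\alpha}_Z(U')$ and
\[
\|u\|_{C^{2,\alpha}_Z(U')}+\|Yu\|_{C^\alpha_x(U')}\le
C\big\{\|F\|_{C^\alpha_x(U)}+\|u\|_{L^p(U)}\big\},
\]
where $C$ depends on $a$ only through $\nu$ and $\|a\|_{C^\alpha_x}$.
\end{theorem}

\begin{proof}
Normalize the quantity in braces to $1$. Let $\zeta\in C_0^\infty(U_0)$ equal $1$ on $B(z_0,3R)$, with $R$
small. Put $v=\zeta e^{-\lambda t}u$ and $H=\sum|X_iX_jv|$. Fix $z\in B(z_0,R)$ and choose $\bar a$ as in
\eqref{freeze}. Then $v=\bar G(f+g)$, where $f=-\zeta e^{-\lambda t}F$, and $g$ is
$\sum(a_{ij}-\bar a_{ij})X_iX_jv$ plus terms containing derivatives of $\zeta$. By \eqref{glob}, Theorem
\ref{vmo} and \eqref{freeze},
\[
\|X_iX_j\bar Gf\|_{C^\alpha}+\|g\|_p+\|H\|_p\le C,\qquad
|g|\le Cd(z,\cdot)^\alpha H\ \text{ on }B(z,R).
\]
Suppose that for some $\theta\ge0$
\begin{equation}\label{morrey}
(H^p)^{1/p}_{B(z,r)}\le Cr^{-\theta}\qquad(0<r\le R).
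\end{equation}
Then $(|g|^p)^{1/p}_{B(z,2r)}+\av{g}_{z,2r}\le Cr^{\alpha-\theta}$, because $\alpha-\theta<1$. Lemma
\ref{osc} with $\kappa=2$ gives
\begin{equation}\label{camp}
\inf_c\,(|X_iX_jv-c|^p)^{1/p}_{B(z,r)}\le Cr^{\alpha-\theta}\qquad(0<r\le R).
\end{equation}
If $\theta\ne\alpha$, we compare the means over dyadic balls and obtain \eqref{morrey} with
$\max(\theta-\alpha,0)$ in place of $\theta$.

By doubling, \eqref{morrey} holds for every $\theta\ge Q/p$. Starting from such a $\theta$ which is not a
multiple of $\alpha$, we reach $\theta=0$ in finitely many steps. So \eqref{morrey} and \eqref{camp} hold
with $\theta=0$, uniformly in $z$. The means of $X_iX_jv$ over $B(z,r)$ therefore converge at the rate
$r^\alpha$, and the means over $B(z,r)$ and $B(w,r)$ differ by at most $Cr^\alpha$ when $d(z,w)\le r$. Hence
$X_iX_ju$ is bounded in $C^\alpha$ near $z_0$. By the equation, $Yu$ is bounded in $C^\alpha_x$ there.
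Theorem \ref{main}(ii), applied to $\sum X_i^2-Y$, bounds the lower order terms. A finite covering of
$\overline{U'}$ completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BB1} S. Biagi, M. Bramanti, Schauder estimates for Kolmogorov--Fokker--Planck operators with
coefficients measurable in time and H\"older continuous in space, arXiv:2205.10270.
\bibitem{BB2} S. Biagi, M. Bramanti, Global Sobolev theory for Kolmogorov--Fokker--Planck operators with
coefficients measurable in time and VMO in space, arXiv:2405.09358.
\bibitem{B} M. Bramanti, Space regularity for evolution operators modeled on H\"ormander vector fields with
time dependent measurable coefficients, arXiv:1903.07327.
\bibitem{BT} M. Bramanti, M. Toschi, The sharp maximal function approach to $L^p$ estimates for operators
structured on H\"ormander's vector fields, arXiv:1511.03536.
\bibitem{BZ} M. Bramanti, M. Zhu, $L^p$ and Schauder estimates for nonvariational operators structured on
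H\"ormander vector fields with drift, Anal. PDE 6 (2013); arXiv:1103.5116.
\bibitem{DK} H. Dong, D. Kim, On $L_p$-estimates for elliptic and parabolic equations with $A_p$ weights,
Trans. Amer. Math. Soc. 370 (2018); arXiv:1603.07844.
\bibitem{DY1} H. Dong, T. Yastrzhembskiy, Global $L_p$ estimates for kinetic Kolmogorov--Fokker--Planck
equations in nondivergence form, Arch. Ration. Mech. Anal. 245 (2022).
\bibitem{DY2} H. Dong, T. Yastrzhembskiy, Global Schauder estimates for kinetic Kolmogorov--Fokker--Planck
equations, arXiv:2209.00769.
\bibitem{F} G. B. Folland, Subelliptic estimates and function spaces on nilpotent Lie groups, Ark. Mat. 13
(1975).
\bibitem{JS} D. Jerison, A. S\'anchez-Calle, Estimates for the heat kernel for a sum of squares of vector
fields, Indiana Univ. Math. J. 35 (1986).
\bibitem{JWY} Y. Jiang, Y. Wei, Y. Yang, Regularity results for linear parabolic equations on Carnot tori via
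mollifier kernel construction, arXiv:2602.05498.
\bibitem{Ko} J. J. Kohn, Pseudo-differential operators and hypoellipticity, Proc. Sympos. Pure Math. 23,
Amer. Math. Soc., 1973.
\bibitem{K2} N. V. Krylov, Parabolic and elliptic equations with VMO coefficients, Comm. Partial Differential
Equations 32 (2007).
\bibitem{K1} N. V. Krylov, H\"ormander's theorem for parabolic equations with coefficients measurable in the
time variable, SIAM J. Math. Anal. 46 (2014); arXiv:1302.3985.
\bibitem{NSW} A. Nagel, E. M. Stein, S. Wainger, Balls and metrics defined by vector fields I: Basic
properties, Acta Math. 155 (1985).
\bibitem{RS} L. P. Rothschild, E. M. Stein, Hypoelliptic differential operators and nilpotent groups, Acta
Math. 137 (1976).
\bibitem{St1} B. Street, Multi-parameter Carnot--Carath\'eodory balls and the theorem of Frobenius, Rev. Mat.
Iberoam. 27 (2011); arXiv:0901.2910.
\bibitem{St2} B. Street, \emph{Multi-parameter Singular Integrals}, Ann. of Math. Stud. 189, Princeton Univ.
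Press, 2014.
\end{thebibliography}

\end{document}
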